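# The optimal kernel exponent for Degree Constraint Edge Addition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Degree Constraint Edge Addition asks whether at most $k$ edges can be added to a graph so that every vertex gets a degree from its own list, a subset of $\{0,\dots,r\}$. Froese, Nichterlein and Niedermeier gave a kernel with $O(r^5)$ vertices and an algorithm with parameter dependence $r^{O(r^3)}$. We give a linear-time kernel with $O(r^3)$ vertices and $O(r^4\log r)$ bits. We prove that the exponent is optimal: there is no compression to $O(r^{4-\varepsilon})$ bits unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$. We also solve the problem in time $2^{O(r\log r)}$ plus linear.

## 1. Introduction

All graphs are finite, simple and undirected. We study the following problem of Mathieson and Szeider [8].

> **DCE(e⁺).** Given a graph $G=(V,E)$, positive integers $k,r$, and lists $\tau(v)\subseteq\{0,\dots,r\}$, is there a set $F$ of at most $k$ non-edges of $G$ such that $\deg_{G+F}(v)\in\tau(v)$ for all $v\in V$?

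The size of an instance $I$ is $|I|=|V|+|E|+\sum_v|\tau(v)|$. Running times refer to the word RAM.

### Previous results

Answering a question from [8], Froese, Nichterlein and Niedermeier [6] gave kernels with $O(kr^2)$ and $O(r^5)$ vertices. These are the bounds recorded in the survey [3]. I know of no later improvement, and of no earlier lower bound on the kernel exponent.

For related problems, Bredereck et al. [2] obtained a kernel with $O(r^5)$ vertices for the directed version. Golovach and Mertzios [7] obtained a kernel with $O(k\Delta^2)$ vertices for completion to a given degree sequence with largest entry $\Delta$.

### New results

**Theorem 1.** In time $O(|I|)$ one can either decide an instance of DCE(e⁺) or compute an equivalent instance with the same $r$, budget at most $\min\{k,\,2r^2+3r\}$, and $O(r\cdot\min\{k,r\}^2)$ vertices. In particular, DCE(e⁺) has a kernel with $O(r^3)$ vertices and $O(r^4\log r)$ bits.

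A *compression* is a polynomial-time many-one reduction to an arbitrary language. Its size is the bit length of its output.

**Theorem 2.** Let $\varepsilon>0$. Unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$, DCE(e⁺) has no compression of size $O(r^{4-\varepsilon})$, even when every list has at most two elements. Under the same assumption, it has no kernel with $O(r^{3-\varepsilon})$ vertices whose output has degree bound $r'=O(r)$.

**Theorem 3.** DCE(e⁺) can be decided deterministically in time $2^{O(r\log r)}+O(|I|)$.

| | Previous bound [6] | This paper |
|---|---|---|
| Kernel vertices | $O(r^5)$ | $O(r^3)$ |
| Kernel bits | $O(r^6\log r)$ (implicit) | $O(r^4\log r)$ |
| Conditional lower bound | none | no $O(r^{4-\varepsilon})$ bits |
| Kernelization time | $O(k^2r\lvert V\rvert+\lvert I\rvert)$ | $O(\lvert I\rvert)$ |
| Kernel vertices for $(k,r)$ | $O(kr^2)$ | $O(r\min\{k,r\}^2)$ |
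| Exponential term in the running time | $2^{O(r^3\log r)}$ | $2^{O(r\log r)}$ |

The kernel follows the win-win scheme of [6] and sharpens both of its steps. First, an edge-switching lemma lowers the threshold on the solution size from cubic to quadratic. Edge switching is a classical tool for degree sequences (see, for example, [9]), and a quadratic threshold for digraphs was obtained by flows in [2]. Second, we refine the count in the vertex-replacement argument of [6].

The switching lemma also shows that only $O(r)$ vertices can obstruct the realization of prescribed degrees. This leads to Theorem 3. The main construction of the paper is the lower bound in Section 5. The only external results used are the NP-hardness of Independent Set and the cross-composition theorem stated there.

### Notation

We write $[n]=\{1,\dots,n\}$ and $f(S)=\sum_{v\in S}f(v)$. Neighborhoods $N(v)$ and $N[v]$ refer to $G$ unless a subscript says otherwise. The *demand list* of $v$ is

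$$L(v)=\{i\ge0:\deg_G(v)+i\in\tau(v)\}.$$

If some $L(v)$ is empty, the answer is no. We therefore assume that all demand lists are nonempty, so $G$ has maximum degree at most $r$.

A set $F$ of non-edges is *feasible* if $\deg_F(v)\in L(v)$ for all $v$. It is a *solution* if also $|F|\le k$. A vertex is *active* in $F$ if $\deg_F(v)>0$.

## 2. A repair lemma

A *demand function* is a function $f$ with $f(v)\in L(v)$ for all $v$ and with $f(V)$ even. A *partial realization* of $f$ is a set $F$ of non-edges with $\deg_F(v)\le f(v)$ for all $v$. It *saturates* $v$ if equality holds at $v$. We call $f$ *realizable* if some partial realization saturates every vertex.

Define

$$\operatorname{load}_f(v)=f(N[v])+r f(v).$$

Call $v$ *light* if $\operatorname{load}_f(v)<f(V)/4$, and *heavy* otherwise.

**Lemma 4.** If a demand function $f$ has a partial realization that saturates all heavy vertices, then $f$ is realizable.

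*Proof.* Let $F$ be a largest such partial realization, and suppose that some vertex is unsaturated. The total deficiency $f(V)-2|F|$ is positive and even. So we can choose unsaturated vertices $u,v$ such that either $u\ne v$, or $u=v$ and this vertex has deficiency at least two. Both are light.

Put $Q=N_{G+F}[u]\cup N_{G+F}[v]$. All demands are at most $r$, so

$$f(Q)\le\operatorname{load}_f(u)+\operatorname{load}_f(v)<f(V)/2 .$$

Every $x\notin Q$ is saturated, since otherwise we could add $ux$ to $F$. Hence

$$\sum_{x\notin Q}\deg_F(x)=f(V\setminus Q)>f(Q)\ge\sum_{x\in Q}\deg_F(x).$$

Thus some edge $xy\in F$ has both ends outside $Q$. The pairs $ux$ and $vy$ are distinct non-edges of $G+F$. Replace $xy$ by these two pairs. The result is a larger partial realization in which no degree has decreased, a contradiction. ∎

For the rest of the paper, let $K=4r(r+1)$.

**Corollary 5.** Every demand function with $f(V)>K$ is realizable.

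*Proof.* Since $\deg_G(v)+f(v)\le r$, we have

$$\operatorname{load}_f(v)\le f(v)+r\bigl(\deg_G(v)+f(v)\bigr)\le r+r^2<f(V)/4.$$

So no vertex is heavy, and Lemma 4 applies to $F=\emptyset$. ∎

The order $r^2$ is best possible. For even $r$, a graph consisting of $r$ isolated vertices, each of demand $r$, has no realization.

## 3. The kernel: proof of Theorem 1

Compute the demand lists and discard all entries $i\ge|V|$, which cannot be used. Answer no if a list is empty. Let $\mu(v)=\min L(v)$.

### Step 1: bounding the budget

**Case $\mu(V)>K$.** Every demand function is realizable by Corollary 5. So it suffices to find the least total of a demand function and compare it with $2k$.

If $\mu(V)$ is even, this total is $\mu(V)$. Otherwise it is $\mu(V)$ plus the least odd number of the form $i-\mu(v)$ with $v\in V$ and $i\in L(v)$. If there is no such odd number, there is no demand function. The instance is therefore decided in linear time.

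**Case $\mu(V)\le K$.** We claim that a smallest feasible set $F$, if one exists, satisfies $|F|\le K/2+r$.

Suppose instead that $f=\deg_F$ has $f(V)>K+2r$. Then at least two vertices have positive excess $f(v)-\mu(v)$. Take two of them. If one has even excess, lower its demand to its $\mu$-value. Otherwise lower both demands to their $\mu$-values.

The total drops by a positive even number that is at most $2r$, so it still exceeds $K$. By Corollary 5 the new demand function is realizable. This contradicts the minimality of $F$.

We may thus replace $k$ by $\min\{k,\,2r^2+3r\}$. This does not change $\ell:=\min\{k,r\}$.

### Step 2: marking vertices

Let $U=\{v:0\notin L(v)\}$. If $U=\emptyset$, answer yes. If $|U|>2k$, answer no.

For each $i\in[\ell]$, let $V_i=\{v\notin U:i\in L(v)\}$. Choose any $Y_i\subseteq V_i$ with

$$|Y_i|=\min\{|V_i|,\ 2k+ir\}.$$

The sets $Y_i$ may overlap. Put $Y=U\cup Y_1\cup\dots\cup Y_\ell$.

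**Claim.** If there is a solution, then there is one whose active vertices all lie in $Y$.

*Proof.* Take a solution $F$ with the fewest active vertices outside $Y$, and suppose that $v$ is such a vertex. Let $i=\deg_F(v)$. Then $i\in[\ell]$ and $v\in V_i\setminus Y_i$, so $|Y_i|=2k+ir$.

At most $2k-1$ vertices of $Y_i$ are active. At most $ir$ vertices are adjacent in $G$ to one of the $i$ vertices of $N_F(v)$. So some inactive $u\in Y_i$ has no $G$-neighbor in $N_F(v)$.

Replace every edge $vw\in F$ by $uw$. Since $0\in L(v)$ and $i\in L(u)$, the result is a solution. It has fewer active vertices outside $Y$, a contradiction. ∎

Output $G[Y]$ with the same demand lists, that is, with

$$\tau'(v)=\{\deg_{G[Y]}(v)+i:i\in L(v)\}\subseteq\{0,\dots,r\}.$$

By the claim, and because $U\subseteq Y$, this instance is equivalent to the input. Moreover,

$$|Y|\le2k+2k\ell+r\ell(\ell+1)/2=O(r\ell^2).$$

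The last step uses $k\le5r\ell$, which follows from $k\le 5r^2$.

One pass over the lists, with a counter for each $i$, computes $Y$. So the whole procedure takes linear time. Each output vertex has at most $r$ neighbors and a list that fits in $r+1$ bits. The output therefore takes $O(r^4\log r)$ bits. ∎

## 4. The algorithm: proof of Theorem 3

By Theorem 1 we may assume $|V|=O(r^3)$, $k=O(r^2)$ and $U\ne\emptyset$. A solution can have $\Theta(r^2)$ edges, so we cannot afford to guess it. We instead guess $O(r)$ vertices and their demands, in a way that certifies that all other vertices are light.

A *certificate* is a triple $(s,X,\varphi)$ consisting of

- an even integer $s$ with $2\le s\le2k$,
- a set $X\subseteq V$ with $|X|\le24r+16$, and
- values $\varphi(x)\in L(x)$ for $x\in X$,

subject to the following condition. With $\theta=s/(16(r+1))$ and $B=\{x\in X:\varphi(x)>\theta\}$, we require

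$$\varphi(N(v)\cap B)<s/8\qquad\text{for all }v\notin X. \tag{1}$$

The certificate is *extendable* if there is a demand function $f$ such that

- $f(V)=s$,
- $f=\varphi$ on $X$ and $f\le\theta$ outside $X$, and
- some partial realization of $f$ saturates every vertex of $X$.

**Lemma 6.** There is a solution if and only if there is an extendable certificate.

*Proof.* Let $f$ witness that a certificate is extendable. Then $f\le\theta$ outside $B$. For $v\notin X$, condition (1) gives

$$\operatorname{load}_f(v)<s/8+(r+1)\theta+r\theta<s/4.$$

So $X$ contains all heavy vertices. By Lemma 4, $f$ is realizable, and a realization has $s/2\le k$ edges.

Conversely, let $F$ be a solution. Put $f=\deg_F$ and $s=2|F|>0$, and define $\theta$ as above. Set

$$B=\{v:f(v)>\theta\},\qquad X=B\cup\{v:f(N(v)\cap B)\ge s/8\}.$$

Then $|B|\le s/\theta=16(r+1)$. Also $\sum_v f(N(v)\cap B)\le rs$, so $|X\setminus B|\le8r$. Hence $(s,X,f|_X)$ is a certificate, and $f$ and $F$ show that it is extendable. ∎

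There are $2^{O(r\log r)}$ triples to enumerate. For each certificate we test extendability by dynamic programming. Edges disjoint from $X$ do not help to saturate $X$, so we may omit them from the partial realization.

A state consists of the vector of current degrees on $X$, bounded coordinatewise by $\varphi$, and the total demand assigned so far, bounded by $s$. Starting from $(\mathbf 0,\varphi(X))$, compute the reachable states as follows.

1. For each non-edge inside $X$ in turn, either skip it or increment the degrees of its two ends.
2. For each $v\notin X$ in turn, choose $i\in L(v)$ with $i\le\theta$, and a set $J\subseteq X\setminus N(v)$ with $|J|\le i$. Add $i$ to the total and increment the degrees on $J$.

In step 2, $i$ is the value $f(v)$ and $J$ is the neighborhood of $v$ in the partial realization. Every pair meeting $X$ is considered at most once. So the certificate is extendable exactly when $(\varphi,s)$ is reachable at the end.

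There are polynomially many stages in $r$. Each has at most $(r+1)^{|X|}(s+1)$ states and at most $(r+1)2^{|X|}$ transitions per state. The total time after kernelization is $2^{O(r\log r)}$. ∎

## 5. The lower bound

We use the following theorem of Bodlaender, Jansen and Kratsch, which builds on work of Dell and van Melkebeek [5]. A *polynomial equivalence relation* is a polynomial-time decidable equivalence relation that splits the strings of length at most $n$ into $n^{O(1)}$ classes.

**Theorem 7** ([1], Theorem 6 in the arXiv version). Let $\mathcal L$ be NP-hard, let $\mathcal Q$ be a parameterized problem, and let $d,\varepsilon>0$. Suppose that a polynomial-time algorithm maps any $t$ strings $x_1,\dots,x_t$ from one class of a polynomial equivalence relation to an instance of $\mathcal Q$ such that

- the output is a yes-instance if and only if some $x_i\in\mathcal L$, and
- its parameter is $O\bigl(t^{1/d+o(1)}\cdot(\max_i|x_i|)^{O(1)}\bigr)$.

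If $\mathcal Q$ has a compression of size $O(p^{d-\varepsilon})$, where $p$ is the parameter, then $\mathrm{NP}\subseteq\mathrm{coNP/poly}$.

We will pack $q^4$ instances of Independent Set into one instance of DCE(e⁺) in which $r$ is nearly linear in $q$. There are two stages, each contributing a factor $q^2$.

### 5.1 First stage

This stage uses the table arrangement of Dell and Marx [4].

**Lemma 8.** Given graphs $\Gamma_{a,b}$ for $a,b\in[q]$, all on vertex set $[\nu]$, and $h\in[\nu]$, one can build in polynomial time a graph $H$ on $2qh\nu$ vertices with the following property. The graph $H$ has an independent set of size $2h$ if and only if some $\Gamma_{a,b}$ has an independent set of size $h$.

*Proof.* The graph $H$ has a left and a right side, each a copy of $[q]\times[h]\times[\nu]$. Distinct vertices $(a,i,u)$ and $(a',i',u')$ on the same side are adjacent if $a\ne a'$ or $i=i'$. A left vertex $(a,i,u)$ and a right vertex $(b,i',u')$ are adjacent if

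- $i=i'$ and $u\ne u'$, or
- $i\ne i'$, and either $u=u'$ or $uu'\in E(\Gamma_{a,b})$.

By the edges within the sides, an independent set of size $2h$ must consist of left vertices $(a,i,u_i)$ and right vertices $(b,i,u'_i)$ for $i\in[h]$, with $a$ and $b$ fixed. Such a set is independent exactly when $u_i=u'_i$ for all $i$, and $u_1,\dots,u_h$ are distinct and independent in $\Gamma_{a,b}$. ∎

### 5.2 Second stage

**Lemma 9.** Let $q=2^\lambda$ with $\lambda\ge1$, and let $m\ge1$. Let $H_{j,c}$, for $0\le j<q$ and $c\in[q]$, be graphs with at most $n_0$ vertices each. In time polynomial in $q+m+n_0$, one can build an instance of DCE(e⁺) with lists of size at most two and

$$r=O\bigl(n_0+qm(m+\log q)^2\bigr).$$

It is a yes-instance if and only if some $H_{j,c}$ has an independent set of size $m$.

The difficulty is that $G$ has small degree, so almost every pair of vertices may be joined. We cannot separate the graphs $H_{j,c}$ by forbidding the pairs between them.

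We use two levels of control instead. A clique of *controllers* forces a solution to activate all but one vertex of one of $q$ *selector* cliques. The chosen clique determines a degree, which identifies $j$. The omitted vertex identifies $c$.

#### Construction

Set

$$\kappa=2\lambda+1,\qquad M=m+\kappa,\qquad R=qmM,\qquad g=4R,\qquad T=g-1+m.$$

The elements of $[g]$ are called *slots* and are ordered cyclically. Note that $g\ge m+q$. For $0\le j<q$, let $j_1,\dots,j_\lambda$ be the binary digits of $j$.

The graph $G$ has three kinds of vertices.

**Controllers.** These form a clique $A=Z\cup C\cup P\cup\{y\}$, where

- $Z$ is a set of $2mg$ *roots*;
- $C$ is the set of $g\kappa$ *checkers* $a_\sigma$ and $a_{\sigma,b,\beta}$, for $\sigma\in[g]$, $b\in[\lambda]$ and $\beta\in\{0,1\}$;
- $P=\{p_1,\dots,p_{qM}\}$ is the set of *pins*;
- $y$ is one further vertex.

**Selectors.** For each $0\le j<q$ there is a clique $W_j=\{w_{j,\sigma}:\sigma\in[g]\}$. The selectors with $\sigma\le m$ are called *leaders*.

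**Payload.** This is the disjoint union of the graphs $H_{j,c}$, with their edges.

The remaining edges of $G$ are as follows.

- Each $w_{j,\sigma}$ is adjacent to $a_\sigma$ and, for every $b\in[\lambda]$, to $a_{\sigma,b,j_b}$ and $a_{\sigma-1,b,1-j_b}$.
- Each leader of $W_j$ is adjacent to $y$ and to every pin $p_i$ with $i\le jM$.
- For $c\in[q]$, the selector $w_{j,m+c}$ is adjacent to every vertex of $H_{j,c}$.

The checker edges have two properties.

**(C1)** Every selector is adjacent to exactly $\kappa$ checkers. For each $j$, every checker has exactly one neighbor in $W_j$.

**(C2)** Two selectors in the same slot have a common checker neighbor. So do $w_{j,\sigma}$ and $w_{j',\sigma+1}$ whenever $j\ne j'$.

For the last statement, take $a_{\sigma,b,j_b}$, where $b$ is a digit in which $j$ and $j'$ differ.

Define $D_j=|Z|+|C|+jM+T-1$. The demand lists are:

| Vertex | Demand list |
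|---|---|
| root | $\{T\}$ |
| checker | $\{T-1,\ T\}$ |
| pin | $\{g-1\}$ |
| $y$ | $\{g-1-m\}$ |
| selector $w$ | $\{0,\ \lvert A\setminus N(w)\rvert+m\}$ |
| vertex of $H_{j,c}$ | $\{0,\ D_j\}$ |

Put $\tau(v)=\{\deg_G(v)+i:i\in L(v)\}$.

A controller has at most $qm\le g$ selector neighbors. Hence every degree in $G$ is at most $|A|+g+n_0$. Every demand is at most $|A|+g+m$. Since $|A|=O(gM)$, we can take

$$r=2|A|+2g+m+n_0=O(n_0+qmM^2).$$

To define the budget, let

$$d=|A|-\kappa+m,\qquad \gamma=D_0-d=4R-qM+\kappa-3.$$

The nonzero demands outside $A$ are then

$$
\begin{cases}
d&\text{for a selector that is not a leader},\\
d-1-jM\ \ (\ge d-qM)&\text{for a leader of }W_j,\\
d+\gamma+jM&\text{for a vertex of }H_{j,c}.
\end{cases}\tag{2}
$$

Since $3\le\kappa\le qM\le R$, we have

$$3R\le\gamma\le4R,\qquad d\ge|Z|=8mR. \tag{3}$$

Finally, let $S=\sum_{a\in A}\min L(a)$ and

$$k=\left\lfloor\tfrac12\bigl(S+\kappa+Td+m(\gamma-1)\bigr)\right\rfloor .$$

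#### An independent set gives a solution

Let $X$ be an independent set of size $m$ in $H_{j,c}$. Put $W=W_j\setminus\{w_{j,m+c}\}$. Then $|W\cup X|=T$, the set $W$ contains all $m$ leaders of $W_j$, and $G$ has no edge between $W$ and $X$.

Let $F$ consist of all non-edges of $G$ inside $A\cup W\cup X$, except those joining $X$ to $y$ or to a pin $p_i$ with $i>jM$. The degrees in $F$ are as follows.

- A root has degree $T$.
- By (C1), the $\kappa$ checkers adjacent to $w_{j,m+c}$ have degree $T$, and all other checkers have degree $T-1$.
- A pin $p_i$ has degree $(g-1-m)+m$ if $i\le jM$, and degree $g-1$ otherwise.
- The vertex $y$ has degree $g-1-m$.
- A selector $w\in W$ has degree $|A\setminus N(w)|+m$.
- A vertex of $X$ has degree $|Z|+|C|+jM+(g-1)+(m-1)=D_j$.

All other vertices have degree zero, so $F$ is feasible. By (2),

$$
\begin{aligned}
2|F|&=S+\kappa+(g-1)d-m(1+jM)+m(d+\gamma+jM)\\
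&=S+\kappa+Td+m(\gamma-1).
\end{aligned}
$$

Thus $|F|=k$, whatever the value of $j$.

#### A solution gives an independent set

Let $F$ be a solution. Let $W$ be its set of active selectors and $X$ its set of active payload vertices. Since $A$ is a clique in $G$, all $F$-neighbors of a controller lie in $W\cup X$.

**Step 1: $|W\cup X|=T$ and $|X|\le m$.**

A root has $T$ neighbors in $F$, so $|W\cup X|=T+e$ for some $e\ge0$. A checker has at least $T-1$ neighbors in $F$, and none of these is a $G$-neighbor. Therefore

$$\text{every checker has at most }e+1\text{ neighbors in }W\text{ in the graph }G. \tag{4}$$

Applying (4) to $a_1,\dots,a_m$ shows that at most $(e+1)m$ leaders are active. By (2) and $R=qmM$,

$$\sum_{v\in W\cup X}\deg_F(v)\ge(T+e)d-(e+1)R+\gamma|X|.$$

On the other hand, this sum is at most $2k-S$, which is less than $Td+m\gamma+R$. Hence

$$e(d-R)+\gamma(|X|-m)<2R.$$

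If $e\ge1$, then by (3) the left side is at least $8mR-R-4mR\ge3R$, a contradiction. So $e=0$. Now $\gamma\ge3R$ gives $|X|\le m$.

**Step 2: $W\subseteq W_j$ for a single $j$.**

By (4) with $e=0$, no two active selectors share a checker neighbor. By (C2), each slot contains at most one active selector, and active selectors in consecutive slots belong to the same clique.

Step 1 gives $|W|\ge T-m=g-1$, so at most one slot is empty. A cycle stays connected when at most one vertex is removed. Thus all active selectors belong to one clique $W_j$.

**Step 3: $|X|=m$, $|W|=g-1$, and**

$$N_F(w)=(A\setminus N(w))\cup X\qquad\text{for every }w\in W. \tag{5}$$

Since $W$ is a clique in $G$, the left side of (5) is contained in the right side. The left side has $|A\setminus N(w)|+m$ elements, and $|X|\le m$. This forces (5) and $|X|=m$. Then $|W|=T-m=g-1$.

**Step 4: the edges of $F$ between $A$ and $X$.**

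By (5), $y$ is joined to every non-leader in $W$. There are at least $g-1-m$ of these, and $\deg_F(y)=g-1-m$. So $W$ contains all $m$ leaders of $W_j$, and $y$ is joined to no vertex of $X$.

A pin $p_i$ with $i>jM$ is joined to all $g-1$ vertices of $W$, by (5). It is therefore joined to no vertex of $X$. A pin $p_i$ with $i\le jM$ is joined to exactly $g-1-m$ vertices of $W$. It is therefore joined to all of $X$.

Every root is joined to all of $X$. By (C1), exactly $|C|-\kappa$ checkers have a $G$-neighbor in $W$. Each of these must be joined to the other $T-1$ vertices of $W\cup X$, and hence to all of $X$.

**Step 5: $X$ is an independent set of a single graph $H_{j,c}$.**

Let $v\in X$. By Steps 3 and 4, $v$ is joined to all roots, to $|C|-\kappa$ specified checkers, to $jM$ pins, and to all of $W$. These are

$$|Z|+|C|-\kappa+jM+g-1=D_j-(M-1)$$

neighbors. Its only other possible $F$-neighbors are the remaining $\kappa$ checkers and the other $m-1$ vertices of $X$, which number $M-1$ in total. Thus

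$$D_j-M<\deg_F(v)\le D_j.$$

If $v$ lies in $H_{j',c}$, then $\deg_F(v)=D_{j'}=D_j+(j'-j)M$. It follows that $j'=j$ and that $v$ is joined to all its possible neighbors. In particular, $X$ is a clique in $F$, so it is independent in $G$.

Finally, $v$ is joined in $F$ to all of $W$, but it is adjacent in $G$ to $w_{j,m+c}$. So $w_{j,m+c}$ is the unique vertex of $W_j\setminus W$. Hence $c$ is the same for all $v\in X$. This proves Lemma 9. ∎

### 5.3 Proof of Theorem 2

Call two Independent Set instances equivalent if they have the same number $\nu$ of vertices and the same target size $h\in[\nu]$. Malformed instances and those with $h\notin[\nu]$ form one further class, which we solve directly. This is a polynomial equivalence relation.

Given $t$ equivalent instances, let $q\ge2$ be the least power of two with $q^4\ge t$. Duplicate instances until there are exactly $q^4$, and split them into $q^2$ groups of size $q^2$.

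Apply Lemma 8 to each group. Then apply Lemma 9 to the resulting $q^2$ graphs, with $m=2h$ and $n_0=2qh\nu$. In polynomial time we obtain an instance of DCE(e⁺) with lists of size at most two. It is a yes-instance if and only if one of the inputs is. Its parameter is

$$r=O\bigl(q\nu^2+q\nu(\nu+\log q)^2\bigr)=O\bigl(t^{1/4+o(1)}\,\nu^3\bigr).$$

Theorem 7, with exponent $4$, gives the first statement.

For the second statement we may assume $\varepsilon<1$. Suppose a kernel outputs $O(r^{3-\varepsilon})$ vertices and a degree bound $r'=O(r)$. If an output vertex has degree greater than $r'$, replace the output by a fixed no-instance. Otherwise cap the budget at the number of vertex pairs. The output can then be encoded in $O(r^{4-\varepsilon}\log r)=O(r^{4-\varepsilon/2})$ bits, and the first statement applies. ∎
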